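\documentclass[11pt, a4paper]{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{esint}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rems*}{Remarks}

\newcommand{\fhi}{\varphi}
\newcommand{\teta}{\vartheta}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\mes}{\mathscr{L}^\infty}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}
\title{Equivariant liftings, one orbit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Monod's theorem that a $C^1$-continuous amenable action on a manifold admits an equivariant strong linear lifting.

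The lifting is chosen separately on each orbit, using an invariant mean for the stabiliser. As a result, it suffices that the stabilisers be amenable and that the transformations be locally Lipschitz.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Context}
An element of $L^\infty(\RR)$ cannot be evaluated at a point. Lebesgue differentiation does assign it a value almost everywhere, but the exceptional set changes from one element to the next. Von Neumann~\cite{vonNeumann} showed that all the missing values can be filled in coherently. We are concerned with doing so in the presence of symmetries.

Throughout, $X$ is a differentiable manifold with its Lebesgue measure class. We write $\mes(X)$ for the space of bounded measurable functions, real or complex, and $[f]\in L^\infty(X)$ for the class of $f\in\mes(X)$.

\begin{defn*}
A positive linear section $\lambda\colon L^\infty(X)\to\mes(X)$ of $f\mapsto[f]$ that preserves the constants is called a \textbf{linear lifting}. It is \textbf{strong} if $\lambda[f]=f$ for all bounded continuous $f$. It is \textbf{equivariant} under a transformation group $G$ if $\lambda(\fhi\circ g)=(\lambda\fhi)\circ g$ for all $g\in G$ and $\fhi\in L^\infty(X)$.
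\end{defn*}

\begin{rems*}
(a)~As in~\cite{Monod}, manifolds admit a Riemannian structure, so that each component is second countable. Functions are identified when they agree locally almost everywhere. Thus measurability and negligibility can be tested in charts.

\smallskip
(b)~A \textbf{mean} is a positive linear form taking the value $1$ on the constant function~$1$. A locally compact group $H$ is \textbf{amenable} if $L^\infty(H)=L^1(H)^*$ has a mean invariant under left translations. We make no countability assumption on groups.
\end{rems*}

A.~and C.~Ionescu Tulcea obtained an equivariant lifting for any locally compact group acting on itself~\cite{IT67}, and equivariant linear liftings exist for countable amenable groups~\cite{IT65}. For larger groups, averaging a given lifting meets a measurability obstacle. We refer to~\cite[\S1]{Monod} for this point, for further history and for the motivation from bounded cohomology.

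\subsection{Amenable actions and amenable stabilisers}
Our purpose is to give a simpler proof of the main theorem of~\cite{Monod}. A continuous action is called \textbf{$C^1$-continuous} when the derivative of $g$ at $x$ exists and is jointly continuous in $(g,x)$. The definition of an amenable action is recalled in Section~\ref{sec:A}.

\begin{thmintro}[Monod]\label{thm:A}
Suppose that the action of a locally compact group $G$ on a differentiable manifold $X$ is $C^1$-continuous and amenable.

Then $L^\infty(X)$ admits a $G$-equivariant strong linear lifting.
\end{thmintro}

It is a standard fact that an amenable action has amenable stabilisers. Nothing else about amenable actions is needed:

\begin{thmintro}\label{thm:B}
Suppose that a locally compact group $G$ acts continuously on a differentiable manifold $X$, that each $g\in G$ is locally Lipschitz and that the stabiliser of each point is amenable.

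Then $L^\infty(X)$ admits a $G$-equivariant strong linear lifting.
\end{thmintro}

The condition on stabilisers is often evident. For $\SL_2(\RR)$ acting on the projective line, they are soluble. The condition also holds for all free actions, whereas a non-amenable group never acts amenably while preserving a probability measure~\cite[\S2]{Anantharaman}.

\subsection{Notes on the method}
The only earlier proof of Theorem~\ref{thm:A} known to us is the original one~\cite[\S2]{Monod}. It defines the lifting on all of $X$ at once, by two nested ultralimits of integrals over $G$ and over moving Riemannian balls. Most of the work goes into showing that this is a lifting. One bounds the eccentricity of the translated balls and applies the differentiation theorem for such sets. One then compares two averages by an asymptotic estimate on Jacobians, uniform on compact subsets of~$G$.

\medskip
Our starting point is that a function which is correct at all Lebesgue points is measurable, whatever it does elsewhere. Hence \emph{no compatibility between different orbits is required}, and the problem reduces to an amenable group fixing the origin of one chart. There, a weak-* limit in $L^\infty$ of the group takes care of measurability. Dominated convergence identifies this limit from pointwise information, so that we need neither Jacobians nor uniformity. The only geometry left is the inequality~\eqref{eq:lip} below.

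\medskip
Two ideas are borrowed. Making a choice at one point and moving it around by the group is the classical way to construct translation-invariant liftings, where stabilisers are trivial; see~\cite{IT67} and~\cite[\S345]{Fremlin}. Integrating over the group \emph{before} letting the radius tend to zero is Monod's idea, and our weak-* limit is a form of it.

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}
Let $B_r\se\RR^d$ be the ball of radius $r$ around $0$ and let $\fint$ denote normalised Lebesgue integrals. We say that $\fhi\in L^\infty(X)$ \textbf{has the value $c$ at $x$} if, in a chart centred at $x$,
$$\lim_{r\to0}\ \fint_{B_r}|\fhi-c|\ =\ 0.$$
For $f\in\mes(X)$, the class $[f]$ has the value $f(x)$ at every continuity point $x$ of $f$. By Lebesgue's theorem~\cite[7.7]{Rudin}, it has the value $f(x)$ at almost every~$x$.

Let $\teta$ be a homeomorphism between neighbourhoods of $0$ in $\RR^d$, fixing $0$, such that $\teta$ and $\teta\inv$ are $L$-Lipschitz. Then $\teta(B_r)\se B_{Lr}$ for small $r$, and $\teta\inv$ increases volumes by a factor at most $L^d$. Therefore
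\begin{equation}\label{eq:lip}
\fint_{B_r}|\fhi\circ\teta-c|\ \leq\ L^{2d}\fint_{B_{Lr}}|\fhi-c|.
\end{equation}
This applies to changes of charts, so the definition does not depend on the chart. It also applies to any $g\in G$, read in charts centred at $x$ and $gx$. Thus $g$ preserves null-sets, and
\begin{equation}\label{eq:value}
\text{if $\fhi$ has the value $c$ at $gx$, then $\fhi\circ g$ has the value $c$ at $x$.}
\end{equation}

\begin{lem}\label{lem:mean}
For each $x\in X$ there is a mean $m_x$ on $L^\infty(X)$, invariant under the stabiliser $H$ of $x$, such that $m_x(\fhi)=c$ whenever $\fhi$ has the value $c$ at $x$.
\end{lem}

\begin{proof}
Use a chart centred at $x$ to view $B_1$ as a subset of $X$. For $n\geq1$, set
$$(T_n\fhi)(h)\ =\ \fint_{B_{1/n}}\fhi(hy)\,dy\kern10mm(h\in H).$$
This function is bounded by $\|\fhi\|_\infty$. It is measurable by Fubini's theorem, applied to a Borel representative of $\fhi$ on the component of $x$. Fix a non-principal ultrafilter $\sU$ on $\NN$. Since closed balls in $L^\infty(H)$ are weak-* compact, the weak-* limit
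$$T\fhi\ =\ \Lim_{n,\sU}\,T_n\fhi$$
exists. It defines a positive linear map $T\colon L^\infty(X)\to L^\infty(H)$ preserving the constants. Let $M$ be a left invariant mean on $L^\infty(H)$ and put $m_x=M\circ T$.

For $s\in H$ we have $T_n(\fhi\circ s)(h)=(T_n\fhi)(sh)$. Translations being weak-* continuous, $T(\fhi\circ s)$ is a left translate of $T\fhi$, and hence $m_x(\fhi\circ s)=m_x(\fhi)$.

If $\fhi$ has the value $c$ at $x$, then so does $\fhi\circ h$ for every $h\in H$, by~\eqref{eq:value}. Thus the bounded sequence $T_n\fhi$ tends to $c$ pointwise. By dominated convergence it also tends to $c$ weak-*, whence $T\fhi=c$ and $m_x(\fhi)=c$.
\end{proof}

To prove the theorem, choose one point $x$ in each $G$-orbit, together with a mean $m_x$ as in the lemma. Define $\lambda\fhi$ on that orbit by
\begin{equation}\label{eq:lift}
(\lambda\fhi)(gx)\ =\ m_x(\fhi\circ g)\kern10mm(g\in G).
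\end{equation}
This is well-defined because $m_x$ is invariant under the stabiliser of $x$. The map $\lambda$ is linear and positive, preserves the constants and satisfies $|\lambda\fhi|\leq\|\fhi\|_\infty$. It is equivariant since, for all $s\in G$,
$$\lambda(\fhi\circ s)(gx)\ =\ m_x(\fhi\circ sg)\ =\ (\lambda\fhi)(sgx).$$
Finally, if $\fhi$ has the value $c$ at $gx$, then $(\lambda\fhi)(gx)=c$ by~\eqref{eq:value} and the lemma. It follows that $\lambda[f]=f$ almost everywhere, so that $\lambda[f]$ is measurable and represents $[f]$. It follows likewise that $\lambda[f]=f$ everywhere when $f$ is continuous.\qed

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}
Since $C^1$ maps are locally Lipschitz, Theorem~\ref{thm:A} follows from Theorem~\ref{thm:B} and the amenability of the stabilisers. We recall the classical argument for the latter (compare~\cite[Thm.~6(iii)]{Caprace-Monod}).

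Use left Haar measures. An action is \textbf{amenable}~\cite[Prop.~2.2]{Anantharaman} if there is a net of continuous functions $\mu_i$ on $G\times X$ such that each $\mu_i(\cdot,x)$ is a probability density on $G$ and
\begin{equation}\label{eq:amen}
\int_G\big|\mu_i(sg,sx)-\mu_i(g,x)\big|\,dg\ \longrightarrow\ 0
\end{equation}
locally uniformly in $(s,x)$.

Let $H$ be the stabiliser of a point $x$. Like any closed subgroup, it has a Bruhat function~\cite[\S8.1]{Reiter-Stegeman}. This is a continuous function $\beta\geq0$ on $G$, with $\int_H\beta(gh)\,dh=1$ for all $g$, whose support meets $KH$ in a compact set for each compact $K\se G$. The formula $\widetilde F(g)=\int_H\beta(g\inv h)F(h)\,dh$ therefore defines a positive linear map from $L^\infty(H)$ to the bounded continuous functions on $G$. It preserves the constants and commutes with left translations by $H$. Given an ultrafilter $\sI$ containing the tails of the net, the mean
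$$M(F)\ =\ \Lim_{i,\sI}\int_G\widetilde F(g)\,\mu_i(g,x)\,dg$$
on $L^\infty(H)$ is left invariant by~\eqref{eq:amen}, since $sx=x$ for $s\in H$.\qed

\section{Remarks on the proofs}
\noindent
(a)~The choices in~\eqref{eq:lift} are arbitrary. In particular, our proof says nothing about the explicit Poisson formula on Furstenberg boundaries, which is a separate theorem of~\cite{Monod}. For liftings on the powers $X^p$ that intertwine the coboundaries~\cite[\S4]{Monod}, one would also keep Monod's general expression
$$\Lim_{i,\sI}\ \Lim_{n,\sU}\int_G\bigg(\fint_{B(g\inv x,1/n)}\fhi\circ g\bigg)\,\mu_i(g,x)\,dg,$$
in which balls and averages are Riemannian. Our argument shortens its verification as well. In a chart, the Riemannian distance and measure are locally comparable to the Euclidean ones. Thus, if $\fhi$ has the value $c$ at $x$, then the inner average tends to $c$ for each $g$ by~\eqref{eq:value}. By dominated convergence, the whole expression equals~$c$.

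\medskip
\noindent
(b)~Every equivariant linear lifting is of the form~\eqref{eq:lift}, because $\fhi\mapsto(\lambda\fhi)(x)$ is a mean invariant under the stabiliser of $x$. Looking at a single point can therefore also rule out linear liftings; for multiplicative ones, obstructions go back to von Weizs\"acker~\cite{vonWeizsaecker}. The case $k=3$ of the following is a problem posed in~\cite[\S5(a)]{Monod}.

\begin{prop}
For $k\geq3$, the projective space $\PP\RR^k$ of lines in $\RR^k$ has no $\SL_k(\RR)$-equivariant linear lifting.
\end{prop}

\begin{proof}
Let $\SL_2(\RR)$ act on the first two coordinates. It fixes the last coordinate axis $x$. The projection $\pi\colon\PP\RR^k\to\PP\RR^2$ to the first two coordinates is defined almost everywhere and is $\SL_2(\RR)$-equivariant. If $\lambda$ were an equivariant linear lifting, then $f\mapsto(\lambda[f\circ\pi])(x)$, for $f$ continuous, would define an $\SL_2(\RR)$-invariant probability measure on $\PP\RR^2=\RR\cup\{\infty\}$. Invariance under translations forces this measure to be the Dirac mass at $\infty$, a point that $\SL_2(\RR)$ does not fix.
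\end{proof}

\end{document}
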